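\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\reals}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Birkhoff and Oseledets genericity]{A short proof of Birkhoff and Oseledets genericity for flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

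\begin{abstract}
We give a short proof of the theorems of Chaika and Eskin that, on any flat surface, almost all directions satisfy the conclusions of the ergodic theorems of Birkhoff and Oseledets. Like the original proof, it starts from the measure classification and isolation theorems of Eskin, Mirzakhani and Mohammadi. It does not invoke random walks, large deviation estimates, the semisimplicity theorem for the Kontsevich--Zorich cocycle, or Filip's continuity theorem.
\end{abstract}
\maketitle

\section{Introduction}

\head{Flat surfaces.}
Let $\cH_1(\alpha)$ be a stratum of translation surfaces of area one, with its action of $G=SL(2,\reals)$. We write
\[
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\quad
r_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\quad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},
\]
and $P=\{u_sg_t: s,t\in\reals\}$. Fix a topological model $(S,\Sigma)$ for the surfaces and their singular sets. The mapping class group $\Gamma$ acts properly discontinuously on marked surfaces, and commutes with $G$. A marked surface has period coordinates $a+ib$, with $a,b\in H^1(S,\Sigma;\reals)$.

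\head{Affine invariant manifolds.}
An affine invariant manifold $\cM$ is the support of an ergodic $G$-invariant probability measure $\nu_\cM$ with the following local form \cite[Definition~1.1]{EMM}. Let $\tM$ be the set of marked surfaces above $\cM$. In period coordinates, the cone $\reals_+\tM$ is locally a finite union of subspaces $\cL+i\cL$ of equal dimension, with $\cL\subset H^1(S,\Sigma;\reals)$, and $\nu_\cM$ gives the Lebesgue measure class on them. By the Mautner phenomenon, $\nu_\cM$ is ergodic for $g_t$. Every $G$-orbit closure is an affine invariant manifold \cite[Theorem~2.1]{EMM}.

Throughout, we fix an \emph{arbitrary} $x\in\cH_1(\alpha)$ and set $\cM=\overline{Gx}$ and $\nu=\nu_\cM$. We use the same letters for lifts of $x$ and $\nu$ to $\tM$.

\head{Birkhoff genericity.}
Our purpose is to give a simpler proof of the two main results of \cite{CE}. This is the first.

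\begin{theorem}[Chaika--Eskin]\label{thm:birkhoff}
For almost every $\theta\in[0,2\pi)$ and all $\phi\in C_c(\cH_1(\alpha))$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\phi(g_tr_\theta x)\,dt=\int\phi\,d\nu .
\]
\end{theorem}

\head{The Hodge norm and the Kontsevich--Zorich cocycle.}
A marked surface $y$ defines a Hodge inner product, with norm $\|\cdot\|_y$, on the fixed vector space $H=H^1(S,\reals)$ and on its tensor powers. It depends only on the marked Riemann surface. On $H$, the norm changes by a factor of at most $e^d$ over Teichm\"uller distance $d$ (see \cite[\S2]{Fo1}). Hence
\begin{equation}\label{eq:hodge}
\|g\|^{-n}\|v\|_y\le\|v\|_{gy}\le\|g\|^n\|v\|_y\qquad(v\in H^{\otimes n},\ g\in G).
\end{equation}
The Kontsevich--Zorich cocycle $A(g,y)$ can be written as a matrix in two ways, and we allow both.
\begin{itemize}
\item[(A1)] It is the identity map $(H,\|\cdot\|_y)\to(H,\|\cdot\|_{gy})$, written in orthonormal bases.
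\item[(A2)] For $y$ in a fundamental domain of $\Gamma$, it is the integer matrix of a mapping class taking $gy$ back into the domain.
\end{itemize}
An unrestricted fundamental domain can distort norms arbitrarily, so in (A2) we take a Dirichlet domain. That is, each $\Gamma$-orbit is represented by a point at least Teichm\"uller distance from a fixed marked Riemann surface $X_0$.

\head{Oseledets genericity.}
Let $m=\dim H$, and let $\lambda_1\ge\dots\ge\lambda_m$ be the Lyapunov exponents of $A$ with respect to $g_t$ and $\nu$.

\begin{theorem}[Chaika--Eskin]\label{thm:oseledets}
For almost every $\theta$, the matrices $A_t=A(g_t,r_\theta x)$ behave as follows when $t\to\infty$.
\begin{itemize}
\item[\rm I.] The eigenvalues $\psi_1(t)\ge\dots\ge\psi_m(t)$ of $A_t^*A_t$ satisfy $\frac1t\log\psi_i(t)\to2\lambda_i$.
\item[\rm II.] $(A_t^*A_t)^{1/2t}$ tends to a matrix $\Lambda$ with eigenvalues $e^{\lambda_1},\dots,e^{\lambda_m}$, and both $\frac1t\log\|A_t\Lambda^{-t}\|$ and $\frac1t\log\|\Lambda^tA_t^{-1}\|$ tend to $0$.
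\item[\rm III.] Let $\alpha_1<\alpha_2<\cdots$ be the distinct exponents. Let $\cV_i$ be the sum of the eigenspaces of $\Lambda$ for $e^{\alpha_1},\dots,e^{\alpha_i}$, with $\cV_0=0$. Then $\frac1t\log\|A_tv\|\to\alpha_i$ for all $v\in\cV_i\setminus\cV_{i-1}$.
\end{itemize}
\end{theorem}

Call a subset of $\tM$ \emph{invariant} if $G$ and $\Gamma$ preserve it. Call a map on such a set \emph{invariant} if it is constant on $G$-orbits and $\Gamma$-equivariant. An invariant subbundle of a tensor power of the Hodge bundle is then an invariant family of subspaces $E(y)\subset H^{\otimes n}$. We put
\[
\|A_E(g,y)\|=\max_{0\ne v\in E(y)}\frac{\|v\|_{gy}}{\|v\|_y},\qquad
\lambda(E)=\lim_{t\to\infty}\frac1t\int_\cM\log\|A_E(g_t,y)\|\,d\nu(y).
\]
Thus $\lambda(E)$ is the top Lyapunov exponent of $E$.

\begin{theorem}\label{thm:top}
Let $E\neq0$ be a continuous invariant subbundle of $H^{\otimes n}$ over $\cM$. Then $\frac1t\log\|A_E(g_t,r_\theta x)\|\to\lambda(E)$ for almost every $\theta$.
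\end{theorem}

\begin{remark*}
In \cite{CE} this is proved for strongly irreducible $E$, first for a random walk and then for the flow. Theorem~\ref{thm:oseledets} is deduced using the semisimplicity of the cocycle \cite[Theorem~A.6]{EM} and Filip's theorem \cite{Fi} that measurable invariant splittings are continuous. The later extensions in \cite{FSU} and \cite{AAEKMU} also rely on \cite{Fi}. Khalil \cite{Kh} and Forni \cite{Fo2} found softer arguments, which give convergence only outside an exceptional set of times. For the cocycle, Forni again uses \cite{Fi}.
\end{remark*}

The deep results that we quote are collected in the next theorem. All of them are also used in \cite{CE}.

\begin{theorem}[{\cite[Theorem~1.4]{EM}, \cite[Propositions~2.13 and~2.16]{EMM}}]\label{thm:input}
There are at most countably many affine invariant manifolds $\cN\subset\cH_1(\alpha)$, and every ergodic $P$-invariant probability measure is one of the $\nu_\cN$. If $\cN$ is such a manifold or is empty, there are an $SO(2)$-invariant function $f:\cH_1(\alpha)\setminus\cN\to[1,\infty)$ and a constant $b>0$ such that:
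\begin{itemize}
\item[\rm(a)] each set $\{f\le R\}$ is relatively compact in $\cH_1(\alpha)\setminus\cN$;
\item[\rm(b)] for each $c\in(0,1)$ there is $\ell>0$ with
$\frac1{2\pi}\int_0^{2\pi}f(g_\ell r_\xi y)\,d\xi\le cf(y)+b$ for all $y\notin\cN$;
\item[\rm(c)] $|\log f(gy)-\log f(y)|$ is bounded, uniformly in $y\notin\cN$ and in $g$ near the identity.
\end{itemize}
\end{theorem}

\head{Proof of Theorem~\ref{thm:oseledets} from Theorems~\ref{thm:birkhoff} and~\ref{thm:top}.}
Apply Theorem~\ref{thm:top} to $\bigwedge^kH\subset H^{\otimes k}$ and recall \eqref{eq:hodge}. In case (A1) we get, for almost every $\theta$,
\begin{equation}\label{eq:regular}
\tfrac1t\log\|\wedge^kA_t\|\to\lambda_1+\dots+\lambda_k,
\qquad \sup_{0\le s\le2}\|A_{t+s}A_t^{-1}\|\le e^{o(t)}.
\end{equation}
Passing to (A2) replaces $A_t$ by $B_tA_tB_0^{-1}$, where $\|B_t^{\pm1}\|=O(e^{d(t)})$ and $d(t)$ is the distance from $g_tr_\theta x$ to $X_0$ in the moduli space of Riemann surfaces. The function $d$ is $1$-Lipschitz. By Theorem~\ref{thm:birkhoff}, for every $\epsilon>0$ and all large $t$, the orbit meets a fixed compact set during $[(1-\epsilon)t,t]$. So $d(t)=o(t)$, and \eqref{eq:regular} holds in case (A2) as well. This proves I.

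The rest is linear algebra. By \cite[Proposition~1.3]{Ru}, for any sequence of matrices satisfying \eqref{eq:regular} at integer times, $(A_t^*A_t)^{1/2t}$ converges and III holds. Applying this along arbitrary $t_j\in[j,j+1)$, and interlacing sequences, gives the same for real $t$. The eigenvalues of $\Lambda$ are given by I. Applying III to an eigenbasis of $\Lambda$ gives $\|A_t\Lambda^{-t}\|\le e^{o(t)}$. Since $|\det(A_t\Lambda^{-t})|=e^{o(t)}$, both limits in II follow.
\qed\medskip

Using $\bigwedge^kE$ in place of $\bigwedge^kH$ gives I--III, in the Hodge norm, for every $E$ as in Theorem~\ref{thm:top}.

\subsection{Outline of the proofs}
In \S\ref{sec:average} we prove one law of large numbers, for Lipschitz functions on $G$. The idea of comparing the angles $\theta$ and $\theta+se^{-2t}$ comes from \cite[\S3]{CE}. We estimate the correlations by a single change of variables, and we allow unbounded functions. For bounded functions the lemma says that limit measures are $P$-invariant. Applied to $\log f$, it also keeps their mass away from infinity and from smaller manifolds, a step for which \cite{CE} uses the large deviation theorem of \cite{At}. This gives Theorem~\ref{thm:birkhoff} in \S\ref{sec:birkhoff}. Additive drift arguments of this kind are familiar for Markov chains; see for example \cite{BS}.

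In \S\ref{sec:top} we apply the same lemma on a projective bundle. A $P$-invariant measure there has exponent at least $\lambda(E)$ unless it charges a certain measurable subbundle $W$ of slow vectors. This step is a variant of the main theorem of Bonatti, Eskin and Wilkinson \cite{BEW}, whose setting was applied to genericity in \cite{Fo2}. The bundle $W$ is modelled on the subspaces of Furstenberg--Kifer \cite{FK} and Hennion \cite{He}.

To keep limit measures off $W$, we need the orthogonal projection onto $W$ to be invariant and continuous. This is contained in the results of \cite{Fi}. However, continuity on \emph{some} nonempty open invariant set is enough, because such a set contains $x$. In \S\ref{sec:continuity} we prove this weaker statement directly. The proof uses the computation behind the semisimplicity of harmonic bundles \cite{Co}, semicontinuity of dimension, and Hopf's argument.

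\section{Averages along geodesic rays}\label{sec:average}

Give $G$ a right-invariant Riemannian metric $d_G$.

\begin{lemma}\label{lem:average}
Let $h:G\to\reals$ be Lipschitz, possibly unbounded. For almost every $\theta$ and all $p=u_sg_\tau\in P$, as $T\to\infty$,
\begin{equation}\label{eq:average}
\frac1T\int_0^T\bigl(h(pg_tr_\theta)-h(g_tr_\theta)\bigr)\,dt=\tau\,\frac{h(g_Tr_\theta)}T+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $h_t(\theta)=h(g_tr_\theta)$. We have $pg_t=u_sg_{t+\tau}$ and
\[
\int_0^T(h_{t+\tau}-h_t)\,dt=\tau h_T+O(1),
\]
so we may assume $\tau=0$. The left side of \eqref{eq:average} is then Lipschitz in $s$, uniformly in $T$ and $\theta$, so it suffices to treat one fixed $s$. Put
\[
\delta_t=se^{-2t},\qquad D_t(\theta)=h_t(\theta+\delta_t)-h_t(\theta).
\]
As $t\to\infty$ we have $g_tr_{\delta_t}g_{-t}\to u_s$. Hence $D_t$ is uniformly bounded for $t\ge0$, and differs from the integrand in \eqref{eq:average} by $o(1)$.

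We have $h_t=O(1+t)$, and both $h_t$ and $D_t$ are $O(e^{2t})$-Lipschitz in $\theta$. For $0\le t'\le t$, a change of variables gives
\begin{align*}
\int_0^{2\pi}D_tD_{t'}\,d\theta
&=\int_0^{2\pi}h_t(\theta)\bigl(D_{t'}(\theta-\delta_t)-D_{t'}(\theta)\bigr)\,d\theta\\
&=O\bigl((1+t)e^{-2(t-t')}\bigr).
\end{align*}
Using this bound when $t-t'>\log T$, and the bound $O(1)$ otherwise, we get
\[
\int_0^{2\pi}\Bigl(\frac1T\int_0^TD_t\,dt\Bigr)^2d\theta=O\Bigl(\frac{\log T}T\Bigr).
\]
This is summable over $T=k^2$. So, for almost every $\theta$, the averages $\frac1T\int_0^TD_t\,dt$ tend to $0$ along the squares. Since $D_t$ is bounded and $(k+1)^2/k^2\to1$, they tend to $0$ along all $T$.
\end{proof}

Let $G$ act continuously on a locally compact, second countable Hausdorff space $X$, and let $z\in X$. A \emph{limit measure of $(z,\theta)$} is a weak-$*$ limit point of $\frac1T\int_0^T\delta_{g_tr_\theta z}\,dt$ as $T\to\infty$.

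\begin{corollary}\label{cor:P}
For each $z\in X$ and almost every $\theta$, all limit measures of $(z,\theta)$ are $P$-invariant.
\end{corollary}

\begin{proof}
Convolution with smooth bump functions on $G$ gives a countable, uniformly dense set of $\phi\in C_c(X)$ for which $h(g)=\phi(gz)$ is Lipschitz. These $h$ are bounded, so the right side of \eqref{eq:average} tends to $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:birkhoff}}\label{sec:birkhoff}

\begin{lemma}\label{lem:mass}
Let $\cN$ be empty or an affine invariant manifold not containing $x$. For almost every $\theta$, each limit measure $\mu$ of $(x,\theta)$ satisfies $\mu(\cH_1(\alpha)\setminus\cN)=1$.
\end{lemma}

\begin{proof}
Take $f$ and $b$ from Theorem~\ref{thm:input}. By (c), there is $L$ such that $|\log f(gx)-\log f(g'x)|\le L(1+d_G(g,g'))$ on $G\times G$. Therefore
\[
h(g)=\inf_{g'\in G}\bigl(\log f(g'x)+L\,d_G(g,g')\bigr)
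\]
is nonnegative and $L$-Lipschitz, and $\log f(gx)-L\le h(g)\le\log f(gx)$.

Fix $c\in(0,1)$ and take $\ell$ from (b). Write $g_\ell r_\xi=k_\xi p_\xi$ with $k_\xi\in SO(2)$ and $p_\xi=u_{s(\xi)}g_{\tau(\xi)}$. The columns of $g_\ell r_\xi$ have lengths $e^{\tau(\xi)}$ and $e^{\tau(\xi+\pi/2)}$. Their product is at least the determinant, which is $1$, so $\int_0^{2\pi}\tau(\xi)\,d\xi\ge0$. Put
\[
D(g)=\frac1{2\pi}\int_0^{2\pi}\bigl(h(p_\xi g)-h(g)\bigr)\,d\xi .
\]
Integrate \eqref{eq:average} over $p=p_\xi$, using bounded convergence. Since $h\ge0$, for almost every $\theta$ we obtain
\begin{equation}\label{eq:drift}
\liminf_{T\to\infty}\frac1T\int_0^TD(g_tr_\theta)\,dt\ge0 .
\end{equation}
On the other hand, Jensen's inequality, the $SO(2)$-invariance of $f$, and (b) give
\[
D(g)\le L+\log\bigl(c+b/f(gx)\bigr).
\]
Let $K_c$ be the closure of $\{f\le b/c\}$, a compact subset of $\cH_1(\alpha)\setminus\cN$. Let $C=L+\log(2+b)$, which does not depend on $c$. Then $D\le C$ everywhere, and $D(g)\le C-\log(1/c)$ when $gx\notin K_c$. By \eqref{eq:drift}, the times spent outside $K_c$ have upper density at most $C/\log(1/c)$. Thus $\mu(K_c)\ge1-C/\log(1/c)$. Let $c\to0$ along a sequence.
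\end{proof}

\head{Proof of Theorem~\ref{thm:birkhoff}.}
No affine invariant manifold $\cN\subsetneq\cM$ contains $x$, and there are at most countably many of them. By Corollary~\ref{cor:P} and Lemma~\ref{lem:mass}, for almost every $\theta$, each limit measure of $(x,\theta)$ is a $P$-invariant probability measure on $\cM$ which vanishes on all these $\cN$. By Theorem~\ref{thm:input}, almost all of its ergodic components equal $\nu$. So $\nu$ is the only limit measure.
\qed

\section{Proof of Theorem~\ref{thm:top}}\label{sec:top}

Write $V=H^{\otimes n}$ and $\lambda=\lambda(E)$. Since $\nu$ is a probability measure, Theorem~\ref{thm:birkhoff} extends to bounded continuous functions on $\cM$.

\subsection{The upper bound}
The function $\phi_\tau(y)=\log\|A_E(g_\tau,y)\|$ is continuous, and $|\phi_\tau|\le n\tau$ for $\tau>0$. Cut $[0,T]$ at the points of $s+\tau\mathbb Z$, use subadditivity, and average over $s\in[0,\tau]$. This gives
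\[
\phi_T(y)\le\frac1\tau\int_0^T\phi_\tau(g_ty)\,dt+O(\tau).
\]
By Theorem~\ref{thm:birkhoff}, $\limsup_T\frac1T\phi_T(r_\theta x)\le\frac1\tau\int\phi_\tau\,d\nu$ for almost every $\theta$. The right side tends to $\lambda$ as $\tau\to\infty$.

\subsection{Slow vectors}
For $y\in\tM$ and $v\in V$, define
\begin{gather*}
\chi(y,v)=\limsup_{t\to\infty}\frac1t\log\|v\|_{g_ty},\\
W(y)=\{v\in V:\chi(gy,v)<\lambda\text{ for Haar-almost every }g\in G\}.
\end{gather*}
Then $W$ is an invariant family of linear subspaces. Its graph is Borel, so it is $\nu$-measurable. Moreover,
\begin{equation}\label{eq:proper}
E(y)\not\subset W(y)\quad\text{for almost every }y.
\end{equation}
Indeed, by the theorems of Kingman and Fubini, for almost every $y$ we have $\frac1t\phi_t(gy)\to\lambda$ for almost every $g$. For each such $g$, some member $v$ of a fixed basis of $E(y)$ has $\chi(gy,v)\ge\lambda$.

Let $X=(\tM\times\mathbb P(V))/\Gamma$, with $G$ acting on the first factor. The projection $X\to\cM$ is proper, and $\chi$ is a bounded Borel function on $X$.

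\begin{lemma}\label{lem:fast}
Let $\mu$ be a $P$-invariant probability measure on $X$. For $\mu$-almost every $(y,[v])$, either $v\in W(y)$ or $\chi(y,v)\ge\lambda$.
\end{lemma}

\begin{proof}
Both $\chi$ and $\mu$ are $g_t$-invariant. So, in $L^2(\mu)$,
\[
\|\chi\circ u_s-\chi\|=\|\chi\circ u_{e^{-2t}s}-\chi\|\to0\qquad(t\to\infty).
\]
By Fubini's theorem, $\mu$-almost every $(y,[v])$ satisfies $\chi(u_sy,v)=\chi(y,v)$ for almost every $s$. If $\bar p\in G$ is lower triangular, then $g_t\bar pg_{-t}$ is bounded for $t\ge0$, so $\chi\circ\bar p=\chi$ everywhere by \eqref{eq:hodge}. The map $(\bar p,s)\mapsto\bar pu_s$ is a diffeomorphism onto a conull open subset of $G$. Hence $\chi(gy,v)=\chi(y,v)$ for almost every $g$. If this value is less than $\lambda$, then $v\in W(y)$.
\end{proof}

Let $\pi(y)$ be the projection of $V$ onto $W(y)$ which is orthogonal for the Hodge inner product at $y$. The next proposition is proved in \S\ref{sec:continuity}.

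\begin{proposition}\label{prop:continuity}
There are a nonempty open invariant set $\Omega\subset\tM$ and a continuous invariant map $\bar\pi:\Omega\to\End(V)$ with $\bar\pi=\pi$ almost everywhere on $\Omega$.
\end{proposition}

The set $\Omega$ contains $x$, because $\Gamma Gx$ is dense in $\tM$. It is conull, because $\nu$ is ergodic and has full support. By continuity, $\bar\pi(y)$ is an orthogonal projection at every $y\in\Omega$.

\subsection{The lower bound}
If $E(x)\subset\im\bar\pi(x)$, then invariance and continuity give $E\subset\im\bar\pi$ on all of $\Omega$, contrary to \eqref{eq:proper}. So there is $v_0\in E(x)$ with $w=v_0-\bar\pi(x)v_0\ne0$. Since $\bar\pi(gx)=\bar\pi(x)$, we have
\begin{equation}\label{eq:w}
\bar\pi(gx)w=0\quad\text{and}\quad\|v_0\|_{gx}\ge\|w\|_{gx}\qquad\text{for all }g\in G.
\end{equation}

Let $z=(x,[w])\in X$, and take $\theta$ satisfying Theorem~\ref{thm:birkhoff} and Corollary~\ref{cor:P} for $z$. Each limit measure $\mu$ of $(z,\theta)$ is a $P$-invariant probability measure projecting to $\nu$. By \eqref{eq:w}, the orbit of $z$ misses the open set
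\[
\{(y,[v]):y\in\Omega,\ \bar\pi(y)v\ne0\},
\]
so this set is $\mu$-null. Hence $\pi(y)v=0$, and in particular $v\notin W(y)$, for $\mu$-almost every $(y,[v])$. Lemma~\ref{lem:fast} gives $\int\chi\,d\mu\ge\lambda$.

The function $\sigma(y,[v])=\log(\|v\|_{g_1y}/\|v\|_y)$ is bounded and continuous on $X$, and
\begin{equation}\label{eq:sigma}
\int_0^T\sigma(g_ty,[v])\,dt=\log\frac{\|v\|_{g_Ty}}{\|v\|_y}+O(1).
\end{equation}
Birkhoff's theorem for $\mu$ therefore gives $\int\sigma\,d\mu=\int\chi\,d\mu\ge\lambda$. This holds for every limit measure of $(z,\theta)$, and no mass escapes. So \eqref{eq:sigma} yields
\[
\liminf_{T\to\infty}\frac1T\log\|w\|_{g_Tr_\theta x}\ge\lambda .
\]
By \eqref{eq:w}, the same is true of $v_0\in E(x)=E(r_\theta x)$. This proves Theorem~\ref{thm:top}.
\qed

\section{Proof of Proposition~\ref{prop:continuity}}\label{sec:continuity}

We show that $\pi$ is invariant, then that it takes values in a finite covering space, and finally that it locally stays on one sheet.

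\subsection{Invariance}

\begin{lemma}\label{lem:invariant}
For almost every $y$, we have $\pi(gy)=\pi(y)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Fix $y$, and let $z_1+iz_2$ be a holomorphic coordinate on its Teichm\"uller disk $SO(2)\backslash G$. On this disk, let $Q$ be the Gram matrix of the Hodge inner product in a fixed basis of $V$, and put $R_j=Q^{-1}\partial_jQ$. These operators are self-adjoint for $Q$. We first check that
\begin{equation}\label{eq:harmonic}
\partial_1R_1+\partial_2R_2=0 .
\end{equation}
By the Leibniz rule we may take $V=H$. Then $Q$ is a constant matrix times the Hodge star $J$. Since $J^2=-1$, we have $R_j=J^{-1}\partial_jJ=(\partial_jJ)J$. The space $H^{1,0}=\ker(J+i)=\im(J-i)$ varies holomorphically, so
\[
(\partial_1J+i\,\partial_2J)(J-i)=0 .
\]
The real and imaginary parts read $R_1=-\partial_2J$ and $R_2=\partial_1J$, which gives \eqref{eq:harmonic}.

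The subspace $W$ is constant on the disk. Let the columns of $B$ be a basis of it, and put $\beta=\log\det(B^{\mathsf T}QB)$, or $\beta=0$ if $W=0$. Since $\pi=B(B^{\mathsf T}QB)^{-1}B^{\mathsf T}Q$, differentiation gives
\[
\partial_j\beta=\tr(\pi R_j),\qquad\partial_j\pi=\pi R_j(1-\pi).
\]
By \eqref{eq:harmonic},
\begin{equation}\label{eq:laplace}
\Delta\beta=\sum_j\tr\bigl(\pi R_j(1-\pi)R_j\bigr)=\sum_j\|\partial_j\pi\|_{HS}^2 ,
\end{equation}
where the Hilbert--Schmidt norm is taken with respect to $Q$. So $\beta$ is subharmonic.

Now let $y$ vary. The difference $\kappa(g,y)=\beta(gy)-\beta(y)$ is independent of $B$, and is a measurable additive cocycle over $\cM$. For fixed $g$ it is bounded, by \eqref{eq:hodge}. Hence $g\mapsto\int_\cM\kappa(g,y)\,d\nu(y)$ is a homomorphism $G\to\reals$, and so is zero. For each integer $k\ge1$, the function $y\mapsto\int_0^{2\pi}\kappa(g_kr_\theta,y)\,d\theta$ thus has integral zero. It is nonnegative by subharmonicity, so it vanishes almost everywhere.

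For almost every $y$, then, $\beta$ attains equality in the mean value inequality on arbitrarily large circles about $y$. So $\beta$ is harmonic on the disk, and $\pi$ is constant there by \eqref{eq:laplace}.
\end{proof}

\subsection{A finite covering space}
For $y\in\tM$, define
\begin{align*}
F(y)&=\{\Phi\in\End(V):\Phi\text{ is self-adjoint at }gy\text{ for all }g\in G\},\\
Z(y)&=\{q\in F(y):q^2=q,\text{ and }q\Phi=\Phi q\text{ for all }\Phi\in F(y)\}.
\end{align*}
Both families are invariant. Write $Z=\{(y,q):q\in Z(y)\}$.

\begin{lemma}\label{lem:cover}
If $\pi$ is constant on $Gy$, then $\pi(y)\in Z(y)$. Moreover, $Z$ is a finite covering space over some nonempty open invariant set $\Omega$ of nonsingular points of $\tM$.
\end{lemma}

\begin{proof}
If $\pi$ is constant on $Gy$, then $\pi(y)\in F(y)$. Let $\Phi\in F(y)$. At every point of $Gy$ its operator norm equals its spectral radius, so $\chi(gy,\Phi v)\le\chi(gy,v)$ for all $g$ and $v$. Hence $\Phi$ preserves $W(y)$. Being self-adjoint, it commutes with $\pi(y)$. This proves the first claim.

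For the second, we use the following observation twice. Let an invariant function with values in $\{0,1,2,\dots\}$ be upper semicontinuous on a nonempty open invariant set. Then the set where it is smallest is again nonempty, open and invariant.

Start from the set of nonsingular points of $\tM$, that is, those near which the cone is a single subspace $\cL+i\cL$. The linear spaces $F(y)$ have closed graph, so $\dim F$ is upper semicontinuous. Let $\Omega_1$ be the set where it is smallest. On $\Omega_1$ the family $F$ is continuous, and hence $Z$ is closed over $\Omega_1$.

Distinct members of $Z(y)$ are commuting orthogonal projections, so they are at distance $1$ in the operator norm at $y$. In particular $Z(y)$ is finite. Fix $y_0\in\Omega_1$, and take the balls of radius $1/4$ about the points of $Z(y_0)$. For $y$ near $y_0$, these balls cover $Z(y)$, because $Z$ is closed and locally bounded. Each of them contains at most one point of $Z(y)$. So $\#Z(y)$ is upper semicontinuous on $\Omega_1$. Let $\Omega$ be the set where it is smallest. If $y_0\in\Omega$, each ball contains exactly one point of $Z(y)$ for $y$ near $y_0$. That point depends continuously on $y$, since $Z$ is closed.
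\end{proof}

\subsection{Hopf's argument}
Extend $\pi$ and $Z$ to the cone $\reals_+\tM$ by making them invariant under scaling. At a surface with periods $a+ib$, give a tangent vector $\zeta\in H^1(S,\Sigma;\mathbb C)$ the norm
\[
\sup_e\frac{|\zeta(e)|}{|a(e)+ib(e)|},
\]
where $e$ runs over the saddle connections. This is a continuous $\Gamma$-invariant Finsler metric \cite[\S2.2.2]{AGY}. The map $g_t$ preserves saddle connections and sends $a+ib$ to $e^ta+ie^{-t}b$. It follows from the formula that, for $t\ge0$, the map $g_t$ does not lengthen paths on which $a$ is constant, and $g_{-t}$ does not lengthen paths on which $b$ is constant.

Let $\Omega'$ be the set of $y\in\Omega$ such that $\pi$ is constant on $Gy$. By Lemmas~\ref{lem:invariant} and~\ref{lem:cover}, it is conull, and $\pi$ is an invariant section of $Z$ over it. Call a path with ends in $\reals_+\Omega'$ \emph{good} if it lies in $\reals_+\Omega$ and has a lift to $Z$ which agrees with $\pi$ at both ends. Both $G$ and $\Gamma$ take good paths to good paths.

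By Lusin's theorem, there is a compact $K_0\subset\Omega'$ on which $\pi$ is continuous and whose image in $\cM$ has measure greater than $1/2$. Let $K=[\frac12,2]\cdot\Gamma K_0$. By proper discontinuity, $K$ is closed and $\pi|_K$ is continuous. There is $\epsilon>0$ such that
\begin{equation}\label{eq:good}
\text{every path in $\reals_+\tM$ of length $<\epsilon$ with ends in $K$ is good.}
\end{equation}
Otherwise, after translation by $\Gamma$, a sequence of counterexamples would shrink to a point of $K$. This is impossible, since near that point $Z$ is a trivial covering and $\pi|_K$ stays on one sheet.

Each point of $\Omega$ has a neighborhood $U=U_1+iU_2$ in $[\frac12,2]\cdot\Omega$, where $U_1,U_2\subset\cL$ are open balls. Take it so small that $Z$ is trivial over $U$ and all straight segments in $U$ have length less than $\epsilon$. Call a point of $U$ \emph{typical} if it lies in $\reals_+\Omega'$ and its forward and backward $g_t$-orbits both visit $K$ with frequency greater than $1/2$. By Birkhoff's theorem, almost every point of $U$ is typical.

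Let $y,y'\in U$ be typical points with the same real part. For some $t>0$, both $g_ty$ and $g_ty'$ lie in $K$. The image of the segment $[y,y']$ under $g_t$ has length less than $\epsilon$, so it is good by \eqref{eq:good}. Hence $[y,y']$ is good, which means that $\pi(y)$ and $\pi(y')$ lie on the same sheet over $U$. Using $g_{-t}$, the same holds for typical points with the same imaginary part.

For almost every $(a,b,a',b')$, the three points $a+ib$, $a+ib'$ and $a'+ib'$ of $U$ are typical. So $\pi$ agrees almost everywhere on $U$ with a single sheet. Since $\nu$ has full support, these sheets fit together into a continuous section $\bar\pi$ over $\Omega$. For each element of $G$ or $\Gamma$, the invariance relation for $\bar\pi$ holds almost everywhere, and hence everywhere. This proves Proposition~\ref{prop:continuity}.
\qed

\end{document}
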